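\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\del}{\Delta}
\DeclareMathOperator{\Tr}{Tr}

\title[Symmetric powers of $V_{p+1}$]{Decomposing the symmetric powers of $V_{p+1}$ by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A50, 20C20}

\begin{document}

\begin{abstract}
Let $V_{p+1}$ be the indecomposable representation of dimension $p+1$ of a cyclic
group of order $p^2$ in characteristic $p$. Shank and Wehlau used a spectral sequence to find generators
for its ring of invariants, and from these they decomposed its symmetric powers.
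We give short, self-contained proofs of both theorems using one change of variable and the Jordan canonical form.
The same change of variable produces a minimal generating set from one for the regular
representation of $\Z/p$, which explains the Noether number $p^2+p-3$ for odd $p$.
In the appendix we read off the Hilbert series and the remaining multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a finite dimensional vector space $V$ over a field $\F$, and let
$\F[V]$ be the symmetric algebra of $V^*$. Two basic problems are to find generators for the
ring of invariants $\F[V]^G$, and to split each homogeneous component $\F[V]_d$ into indecomposable
$\F G$-modules. Shank \& Wehlau \cite{SW} solved both for the smallest faithful
representation of $\Z/p^2$ in characteristic $p$. Our purpose is to give a simpler proof of their results.

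From now on $\F$ is any field of characteristic $p>0$, and
$$G=\langle\sigma\rangle\cong\Z/p^2,\qquad L=\langle\sigma^p\rangle,\qquad Q=G/L,\qquad \del=\sigma-1.$$
The indecomposable $\F G$-modules are the Jordan blocks $V_m=\F[\del]/(\del^m)$ with $1\le m\le p^2$.
The submodules of $V_m$ form a chain, whose smallest non-zero member is the socle $V_m^G$.
The module $V_m$ is \emph{induced} (from a proper subgroup) exactly when $p\mid m$. We write
$$S:=\F[V_{p+1}]=\F[x_1,\dots,x_{p+1}],\qquad \del x_1=0,\qquad \del x_i=x_{i-1}\quad (i>1).$$

The \emph{norm} of a polynomial under a group is the product of the elements of its orbit. We need three norms:
$$w:=N^L(x_{p+1})=x_{p+1}^p-x_1^{p-1}x_{p+1},\qquad M:=N^G(x_p),\qquad N:=N^G(x_{p+1}).$$
Their degrees are $p$, $p$ and $p^2$. The \emph{relative transfer} $\Tr_L^G=1+\sigma+\dots+\sigma^{p-1}$ is abbreviated to $\Tr$.
Put
$$B:=\F[x_1,\dots,x_p],\qquad R:=B[w].$$

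The proof rests on one observation: $w$ can be altered by an element of $B$ to give a new generator $t$ of $R$ over $B$ with
$$\sigma(t)=t+M.$$
Thus $R$ contains a copy $\F[M,t]$ of the $\F Q$-module $\F[V_2]$, and this copy has a free complement.

\begin{example}
Let $p=3$ and $y_i=\sigma^i(x_3)$, so that $M=y_0y_1y_2$. Then
$$\del w=M+y_0^2y_1+y_0^2y_2-y_0y_1^2-y_0y_2^2,$$
and we can take $t=w+y_0^2y_2-y_0y_2^2$. The non-induced summands of $S_0,\dots,S_5$ are as follows.
$$\begin{array}{l|cccccc}
\text{degree}&0&1&2&3&4&5\\ \hline
\text{summand}&V_1&V_4&V_7&V_2&V_5&V_8\\
\text{generator}&1&x_4&x_4^2&t&tx_4&tx_4^2\\
\text{socle}&1&x_1&x_1^2&M&Mx_1&Mx_1^2
\end{array}$$
There are none in degrees $6$, $7$ and $8$. Multiplication by $N$ repeats the pattern with period $9$.
\end{example}

Section~\ref{prelim} contains two elementary lemmas about the subgroup $L$. In Section~\ref{inv} we construct $t$,
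determine $R$ as an $\F Q$-module, and obtain the following.

\begin{theorem}[{\cite[Theorem~1.2]{SW}}]\label{invthm}
The algebra $S^G$ is generated by $M$, $N$ and $\Tr(R)$.
\end{theorem}

In Section~\ref{noether} we refine this to a minimal generating set and recover the Noether number.
Section~\ref{decomp}, which is independent of Section~\ref{noether}, proves the decomposition theorem.

\begin{theorem}[{\cite[Theorem~1.3]{SW}}]\label{decompthm}
Let $d=ap^2+bp+c$ with $a\ge0$ and $0\le b,c<p$. If $b=p-1$, then $S_d$ is induced. If $b\le p-2$, then
$$S_d=Y\oplus I,\qquad Y\cong V_{cp+b+1},$$
where $I$ is a direct sum of induced indecomposable modules. Moreover, $Y$ can be chosen with socle spanned by $N^aM^bx_1^c$.
\end{theorem}

The proof also supplies a generator for $Y$, namely $N^at^bx_{p+1}^c$.

Like \cite{SW}, we pass first to $S^L$ and then to its $Q$-invariants, which is the ladder method of \cite{ladder}.
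In \cite{SW} the second step presents $S^L$ as a quotient of $\F[2V_p]$. The cohomology of the kernel is then computed
from a Koszul resolution, the decomposition of the exterior powers of $V_{p-1}$, and a spectral sequence.
Theorem~\ref{decompthm} is deduced by studying the lengths of invariants, using the radicals of transfer ideals and a dimension count.
The element $t$ replaces the homological argument, and it gives the module structure of $R$ at the same time as the invariants.
Lemma~\ref{tlem}, which constructs $t$, is an explicit counterpart of the relation between cohomology classes
reached at the end of \cite[\S3]{SW}. Our two preliminary lemmas recast the idea of
\cite[Propositions~5.2 and~5.3]{SW}, and division by the norm is a device from \cite[Lemma~2.9]{HK}.
The decomposition of $\F[V_2]$ over $\Z/p$ is classical; see \cite{AF}.
We prove what we need of all these. The only result we quote is the Noether number of the regular representation of $\Z/p$
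\cite{FSSW}, and it is used only in Corollary~\ref{noethcor}.

For general cyclic $p$-groups, Symonds \cite{Sy} proved the Periodicity Conjecture of Hughes \& Kemper \cite{HK}
and reduced the calculation of symmetric powers to that of exterior powers. Himstedt \& Symonds \cite{HS}
computed both recursively when $p=2$. Invariants of other indecomposable representations of $\Z/p^2$ were studied by Neusel \& Sezer \cite{NS}.

\section{Preliminaries}\label{prelim}

In $\F G$ we have $\del^p=\sigma^p-1$ and $\del^{p-1}=\Tr$. So the $\F Q$-modules are the $\F G$-modules killed by $\del^p$,
and the free $\F Q$-modules are the direct sums of copies of $V_p$. Below, \emph{free} always means free over $\F Q$.
In a free module $W$,
\begin{equation}\label{free}
W^Q=\Tr(W)\qquad\text{and}\qquad \ker(\Tr|_W)=\del W .
\end{equation}
We also use the formula for the $k$-th difference of a $k$-th power. If $\tau$ is an algebra automorphism with $\tau(z)=z+y$ and $\tau(y)=y$, then
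\begin{equation}\label{diff}
(\tau-1)^k(z^k)=k!\,y^k .
\end{equation}

For an $\F G$-module $W$ and $0\le q<p$, define the $\F Q$-module
$$\Phi_q(W):=W^L\cap\del^{qp}(W).$$
Clearly $\Phi_q(W\oplus W')=\Phi_q(W)\oplus\Phi_q(W')$.

\begin{lemma}\label{countlem}
Let $W$ be finite dimensional and let $1\le j<p$. The multiplicity of $V_{qp+j}$ in $W$ equals the multiplicity of $V_j$ in $\Phi_q(W)$.
If all indecomposable summands of $W$ are induced, then $\Phi_q(W)$ is free.
\end{lemma}

\begin{proof}
The submodules $V_m^L$ and $\del^{qp}(V_m)$ of $V_m$ have dimensions $\min(m,p)$ and $\max(m-qp,0)$, and $\Phi_q(V_m)$ is the smaller of the two.
Hence $\Phi_q(V_m)$ is $0$ for $m\le qp$, is $V_{m-qp}$ for $qp<m<(q+1)p$, and is $V_p$ for $m\ge(q+1)p$.
\end{proof}

\begin{lemma}\label{Llem}
We have $S^L=R$, and $\Phi_q(S)=x_1^qR$ for $0\le q<p$.
\end{lemma}

\begin{proof}
The automorphism $\sigma^p$ fixes $B$ and $w$, and sends $x_{p+1}$ to $x_{p+1}+x_1$. Put
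$$f_j:=\frac1{j!}\prod_{i=0}^{j-1}(x_{p+1}-ix_1)\qquad(0\le j<p).$$
Since $w$ is monic of degree $p$ in $x_{p+1}$, the elements $f_0=1,f_1,\dots,f_{p-1}$ form an $R$-basis of $S$.
The map $\del^p=\sigma^p-1$ is $R$-linear, kills $f_0$, and sends $f_j$ to $x_1f_{j-1}$ for $j>0$.
So its kernel is $Rf_0$, and the image of its $q$-th power is $\bigoplus_{j<p-q}x_1^qRf_j$.
\end{proof}

\section{Computing $\F[V_{p+1}]^{\Z/p^2}$}\label{inv}

The linear forms $y_i:=\sigma^i(x_p)$, for $0\le i<p$, are a basis of $B_1$ which $Q$ permutes cyclically.
Their sum is $\del^{p-1}x_p=x_1$ and their product is $M$. The only monomials in the $y_i$ fixed by $Q$ are the powers of $M$.
All other monomials lie in orbits of size $p$, so their span $P$ is free in each degree. Thus
\begin{equation}\label{BP}
B=\F[M]\oplus P,\qquad MP\subseteq P .
\end{equation}

\begin{lemma}\label{tlem}
There is an element $t\in w+B_p$ with $\sigma(t)=t+M$.
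\end{lemma}

\begin{proof}
We have
$$\del w=x_p^p-x_1^{p-1}x_p=y_0^p-(y_0+\dots+y_{p-1})^{p-1}y_0 .$$
The coefficient of the monomial $M=y_0\cdots y_{p-1}$ here is $-(p-1)!=1$. Hence $\del w=M+u$ with $u\in P_p$.
Now $\Tr(u)=\del^pw-\Tr(M)=0$, so \eqref{free} gives $u=\del v$ for some $v\in P_p$. Take $t:=w-v$.
\end{proof}

Fix such a $t$. It is homogeneous of degree $p$, and $R=B[t]$.

\begin{proposition}\label{Rprop}
If $n=ap^2+bp$ with $a\ge0$ and $0\le b\le p-2$, then $R_n$ is the direct sum of a free module and a copy of $V_{b+1}$
with socle spanned by $N^aM^b$; in particular $N^aM^b\notin\Tr(R)$. For every other $n$, the module $R_n$ is free.
\end{proposition}

\begin{proof}
The invariant $N=\prod_{i=0}^{p-1}\sigma^i(w)$ is monic of degree $p$ in $t$, since each factor lies in $t+B$.
Repeated division by $N$, together with \eqref{BP}, gives
$$R=\bigoplus_{a\ge0}N^a(C\oplus D),\qquad C:=\bigoplus_{k=0}^{p-1}\F[M]\,t^k,\qquad D:=\bigoplus_{k=0}^{p-1}P\,t^k .$$
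Both $C$ and $D$ are graded submodules, because $\sigma(t)=t+M$ and $MP\subseteq P$.

Filtering $D$ by the degree in $t$ gives quotients isomorphic to $P$. An extension of free modules is free, so $D$ is free in each degree.

The module $C$ is concentrated in the degrees $bp$ with $b\ge0$. Put $e:=\min(b,p-1)$. Then $C_{bp}$ has the basis
$M^{b-k}t^k$ with $0\le k\le e$, and $\del^e(M^{b-e}t^e)=e!\,M^b\ne0$ by \eqref{diff}.
So $C_{bp}$ is a single Jordan block $V_{e+1}$, with socle spanned by $M^b$.
It is free if $b\ge p-1$. Otherwise it is $V_{b+1}$, which is killed by $\Tr=\del^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invthm}]
By Lemma~\ref{Llem}, $S^G=R^Q$. By Proposition~\ref{Rprop} and \eqref{free}, $R^Q$ is spanned by $\Tr(R)$ and the products $N^aM^b$.
\end{proof}

\section{The Noether number of $V_{p+1}$}\label{noether}

The Noether number is the top degree in a minimal homogeneous generating set of the ring of invariants.
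We compare $A:=S^G$ with $B^Q$, the ring of invariants of the regular representation of $\Z/p$.

By \eqref{BP}, $B^Q=\F[M]\oplus\Tr(B)$. In positive degrees below $p$, both $A$ and $B^Q$ coincide with $\Tr(B)$,
which is an ideal of $B^Q$ not containing $M$. Hence $M$ is indecomposable in both rings, and $B^Q$ has a minimal generating set of the form
$$M,\ \Tr(h_1),\ \dots,\ \Tr(h_s)\qquad\text{with $h_i\in B$ homogeneous.}$$

\begin{theorem}\label{minthm}
The elements $M$, $N$ and $\Tr(w^kh_i)$, for $0\le k<p$ and $1\le i\le s$, form a minimal generating set of $S^G$.
\end{theorem}

\begin{proof}
Let a bar denote images in $\overline R:=R/MR=\overline B[t]$. Since $M$ is invariant and $R$ is a domain,
$\overline A=A/MA$, and likewise the image of $B^Q$ is $B^Q/MB^Q$. As $M$ is indecomposable, it suffices to show that the other
listed elements give a basis of $\overline A_+/\overline A_+^2$, where $+$ denotes the part of positive degree.

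The monomials in the $y_i$ not divisible by $M$ form a basis of $\overline B$, and $Q$ fixes none of them except $1$.
So $\overline B^Q=\F\oplus J$ with $J:=\Tr(\overline B)$. This ring is the image of $B^Q$, and therefore the
$\Tr(\overline h_i)$ give a basis of $J/J^2$.

In $\overline R$ the variable $t$ is invariant. Hence $\Tr(\overline R)=J[t]$. Also $\overline N\in t^p+J[t]$,
because $\overline N$ is invariant, homogeneous and monic in $t$. Theorem~\ref{invthm} now gives $\overline A=\F[t^p]\oplus J[t]$. Thus
$\overline A_+^2=t^{2p}\F[t^p]\oplus(t^pJ[t]+J^2[t])$, and
$$\overline A_+/\overline A_+^2=\F\,t^p\oplus\bigoplus_{k=0}^{p-1}(J/J^2)\,t^k .$$
The component of $\overline N$ in the first summand is $t^p$. Since $w\in t+B$, the element $\Tr(\overline w^k\overline h_i)$ equals
$\Tr(\overline h_i)t^k$ plus terms in $Jt^j$ with $j<k$. By triangularity these elements give a basis.
\end{proof}

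\begin{corollary}[{\cite[Theorem~4.1]{SW}}]\label{noethcor}
The Noether number of $V_{p+1}$ is $p^2+p-3$ if $p>2$, and is $4$ if $p=2$.
\end{corollary}

\begin{proof}
Let $\beta=\max(p,\deg h_1,\dots,\deg h_s)$ be the Noether number of the regular representation of $\Z/p$.
The top degree in Theorem~\ref{minthm} is $p(p-1)+\beta$. For $p>2$ we have $\beta=2p-3$ by
\cite[Proposition~1.1]{FSSW}. For $p=2$ we have $B^Q=\F[y_0+y_1,y_0y_1]$, so $\beta=2$.
\end{proof}

\section{Decomposing $\F[V_{p+1}]$}\label{decomp}

\begin{proof}[Proof of Theorem~\ref{decompthm}]
For $0\le q<p$, Lemma~\ref{Llem} gives
\begin{equation}\label{phi}
\Phi_q(S_d)=x_1^qR_{d-q}\cong R_{d-q},
\end{equation}
where $R_n=0$ for $n<0$. By Proposition~\ref{Rprop} this module is free unless $q=c$ and $b\le p-2$, in which case it is
$V_{b+1}$ plus a free module. Lemma~\ref{countlem} now shows that $S_d$ has no non-induced summand if $b=p-1$, and that
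otherwise $S_d=Y'\oplus I$, where $Y'\cong V_{cp+b+1}$ and all summands of $I$ are induced.

It remains to arrange the socle when $b\le p-2$. Put $f:=N^aM^bx_1^c$, and let $Y$ be the submodule of $S_d$ generated by $N^at^bx_{p+1}^c$.
Applying \eqref{diff} first to $\sigma^p$ and then to $\sigma$ gives
$$\del^{cp+b}(N^at^bx_{p+1}^c)=\del^b(c!\,N^at^bx_1^c)=b!\,c!\,f .$$
So $Y\cong V_{cp+b+1}$, with socle spanned by $f$.

Suppose that $f\in I$. By \eqref{phi}, $f$ lies in $\Phi_c(S_d)=\Phi_c(Y')\oplus\Phi_c(I)$, and hence in $\Phi_c(I)$, which is free.
Then \eqref{free} gives $f\in\Tr(\Phi_c(I))\subseteq x_1^c\Tr(R)$. Thus $N^aM^b\in\Tr(R)$, contrary to Proposition~\ref{Rprop}.
So $I$ does not meet the socle of $Y$, and $Y\cap I=0$. Comparing dimensions, $S_d=Y\oplus I$.
\end{proof}

\begin{remark}
Let $S^\flat$ be the submodule of polynomials of degree less than $p^2$ in $x_{p+1}$. Division by $N$ gives
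$S_d\cong S_{d-p^2}\oplus S_d^\flat$. By Theorem~\ref{decompthm} and the Krull--Schmidt theorem, $S^\flat_d$ is induced for all $d\ge p^2-p$.
This is the strong form of the Periodicity Conjecture for $V_{p+1}$, as obtained in \cite[\S5]{SW}.
\end{remark}

\section{Appendix}

Let $\varphi(n)$ be the number of summands $V_p$ in $R_n$, with $\varphi(n)=0$ for $n<0$. By Proposition~\ref{Rprop},
$$\sum_{n\ge0}\varphi(n)z^n=\frac1p\left(\frac1{(1-z)^p(1-z^p)}-\frac1{1-z^{p^2}}\sum_{b=0}^{p-2}(b+1)z^{bp}\right).$$
Each indecomposable summand of $R$ contributes one dimension to $R^Q$. Adding in the non-free summands, we recover the Hilbert series found in \cite{SW}:
$$\sum_{n\ge0}\dim (S_n^G)\,z^n=\frac1p\left(\frac1{(1-z)^p(1-z^p)}+\frac1{1-z^{p^2}}\sum_{b=0}^{p-2}(p-1-b)z^{bp}\right).$$

By \eqref{phi} and the proof of Lemma~\ref{countlem}, $S_d$ has exactly $\varphi(d-i+1)$ indecomposable summands of dimension at least $ip$,
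for $1\le i\le p$. Hence $V_{p^2}$ has multiplicity $\varphi(d-p+1)$ in $S_d$. For $1\le i<p$, the multiplicity of $V_{ip}$ is
$$\varphi(d-i+1)-\varphi(d-i)-\varepsilon,$$
where, in the notation of Theorem~\ref{decompthm}, $\varepsilon=1$ if $c=i$ and $b\le p-2$, and $\varepsilon=0$ otherwise.

\begin{thebibliography}{9}

\bibitem{AF} G.~Almkvist and R.~Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable
$\Z/p\Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. \textbf{641}, Springer, 1978, 1--111.

\bibitem{FSSW} P.~Fleischmann, M.~Sezer, R.~J. Shank and C.~F. Woodcock, \emph{The Noether numbers for cyclic groups of prime order},
Adv. Math. \textbf{207} (2006), 149--155; arXiv:math/0508075.

\bibitem{HS} F.~Himstedt and P.~Symonds, \emph{Exterior and symmetric powers of modules for cyclic $2$-groups},
J. Algebra \textbf{410} (2014), 393--420; arXiv:1510.02370.

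\bibitem{HK} I.~Hughes and G.~Kemper, \emph{Symmetric powers of modular representations, Hilbert series and degree bounds},
Comm. Algebra \textbf{28} (2000), 2059--2088.

\bibitem{NS} M.~D. Neusel and M.~Sezer, \emph{The invariants of modular indecomposable representations of $\Z_{p^2}$},
Math. Ann. \textbf{341} (2008), 575--587.

\bibitem{ladder} R.~J. Shank and D.~L. Wehlau, \emph{Computing modular invariants of $p$-groups},
J. Symbolic Comput. \textbf{34} (2002), 307--327.

\bibitem{SW} R.~J. Shank and D.~L. Wehlau, \emph{Decomposing symmetric powers of certain modular representations of cyclic groups},
arXiv:math/0509044.

\bibitem{Sy} P.~Symonds, \emph{Cyclic group actions on polynomial rings}, Bull. London Math. Soc. \textbf{39} (2007), 181--188.

\end{thebibliography}

\end{document}
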